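\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n_+}
\newcommand{\p}{\mathfrak p}
\newcommand{\vac}{\mathbf1}
\newcommand{\J}{J_\infty}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\spalg}{\mathfrak{sp}}
\newcommand{\slalg}{\mathfrak{sl}}
\newcommand{\soalg}{\mathfrak{so}}
\newcommand{\normal}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\qbin}[2]{\binom{#1}{#2}_{\!q}}
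\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\init}{in}

\title[Nongeneric principal subspaces in arbitrary rank]{Nongeneric principal subspaces at admissible levels in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 14E18, 17B67, 05A17}
\keywords{Principal subspace, admissible level, classical freeness, arc algebra, Kostant cascade, Andrews--Gordon series}

\begin{document}
\begin{abstract}
We determine the principal subspace of $L_k(\soalg_{2\ell+1})$ in every rank and at every admissible level $k=-\ell+\frac32+j$. These are all the nonintegral admissible levels of type $B$ at which the principal subspace has relations. The relations are generated by the $(j+1)$st powers of $\lceil\ell/2\rceil$ explicit Pfaffian invariants. The principal subspace is classically free, its $C_2$-algebra is a complete intersection, and its character is an infinite product times $\lceil\ell/2\rceil$ Andrews--Gordon series. Only the case $\ell=2$ was known.

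We also compute the character of the principal subspace of $L_{-1/2}(\spalg_{2n})$ for every $n$. This includes the range $n\ge4$, where classical freeness fails.
\end{abstract}
\maketitle

\section{Introduction}
The principal subspaces of Feigin and Stoyanovsky \cite{FS} give a representation-theoretic source of $q$-series of Rogers--Ramanujan type. At positive integral levels their relations and characters have been studied for thirty years; see \cite{FS,Geo,CLM,CaLM} and, for recent work, \cite{M}. The corresponding problem at nonintegral admissible levels was opened by Li and Milas \cite{LM}.

Let $\n$ be the positive nilpotent subalgebra of a simple Lie algebra $\g$. The vacuum vectors of the universal and the simple affine vertex algebra generate subalgebras
\[
 N(k\Lambda_0)\subset V^k(\g),\qquad W(k\Lambda_0)\subset L_k(\g)
\]
under the action of $\n\otimes t^{-1}\C[t^{-1}]$. The principal subspace $W(k\Lambda_0)$ is \emph{generic} if it has no relations, that is, if $N(k\Lambda_0)\to W(k\Lambda_0)$ is injective. By \cite[Theorem~1.1]{LM}, a nonintegral admissible level is nongeneric exactly when it has denominator two in types $B$, $C$, $F_4$, or denominator three in type $G_2$.

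This leaves the problem of finding the relations and the characters in the nongeneric cases. In \cite{LM} it is solved for $B_2=C_2$ at all such levels and for $G_2$ at level $-\frac53$, and the $C_2$-algebra and character are found for $C_3$ at level $-\frac12$. No case of rank greater than three was determined. The same paper shows that classical freeness fails for $C_n$ at level $-\frac12$ when $n\ge4$, so the pattern of small rank need not persist.

Our first result solves the problem for the whole family of type $B$. Realize $\soalg_{2\ell+1}$ with root vectors $X_{ab}=-X_{ba}$ of weight $\varepsilon_a+\varepsilon_b$, where $-\ell\le a,b\le\ell$, $\varepsilon_{-a}=-\varepsilon_a$ and $\varepsilon_0=0$; the conventions are fixed in Section~\ref{sec:conv}. For odd $i\le\ell$ put
\begin{equation}\label{eq:Q}
 P_{i,\mu}=\Pf(X_{ab})_{a,b\in(1,\ldots,i,\mu)},\qquad
 Q_i=\sum_{\mu=0\text{ or }|\mu|>i}P_{i,\mu}P_{i,-\mu}\in S(\n).
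\end{equation}
Let $\widehat Q_i$ be the operator obtained by replacing $X_{ab}$ with the mode $X_{ab}(-1)$. The Andrews--Gordon series are
\begin{equation}\label{eq:AG}
 A_r(y)=\sum_{N_1\ge\cdots\ge N_r\ge0}
 \frac{y^{N_1+\cdots+N_r}\,q^{\sum_aN_a(N_a-1)}}
 {(q;q)_{N_1-N_2}\cdots(q;q)_{N_{r-1}-N_r}(q;q)_{N_r}},\qquad A_0(y)=1.
\end{equation}

\begin{theorem}\label{thm:B}
Let $\g=\soalg_{2\ell+1}$ with $\ell\ge2$, let $k=-\ell+\frac32+j$ with $j\in\Z_{\ge0}$, and put $W=W(k\Lambda_0)$. The index $i$ runs over the odd integers with $1\le i\le\ell$.
\begin{enumerate}
\item The kernel of $N(k\Lambda_0)\to W$ is the vertex ideal generated by the states $\widehat Q_i^{\,j+1}\vac$.
\item $W$ is classically free, and its $C_2$-algebra is the complete intersection
\[
 R_W\cong S(\n)/(Q_1^{j+1},Q_3^{j+1},Q_5^{j+1},\ldots).
\]
\item The character of $W$ is
\begin{equation}\label{eq:charB}
 \ch W=\frac{\prod_i(y_i;q)_\infty\,A_{r_i}(y_i)}{\prod_{\alpha\in\Delta_+}(e^\alpha q;q)_\infty},
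\end{equation}
where
\[
 (y_i,r_i)=\begin{cases}
 \bigl(e^{2(\varepsilon_1+\cdots+\varepsilon_i)}q^{i+1},\ j\bigr),&i<\ell,\\[2pt]
 \bigl(e^{\varepsilon_1+\cdots+\varepsilon_\ell}q^{(\ell+1)/2},\ 2j+1\bigr),&i=\ell.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

The case $\ell=2$ is the theorem of \cite[Section~5]{LM}. The first relation, $\widehat Q_1^{\,j+1}\vac$, is Per\v se's singular vector \cite{P}. The others are not singular vectors, and their degrees grow with $i$. The polynomials $Q_i$ belong to the family of invariants in $S(\n)$ attached to the Kostant cascade \cite{Kos,Ign}.

The proof has three steps. First, an explicit degeneration turns the equations into one quadric and several squarefree monomials in disjoint variables. This controls all jet schemes in all ranks, and shows that the highest root vector is not a zero divisor in the arc algebra. Second, we invert the highest root current. This splits off a $\beta\gamma$-system and leaves $\slalg_2$ at level $j$ together with $\soalg_{2\ell-3}$ at level $k+2$, so induction bounds the ideal of relations from above. Third, a Weyl algebra argument derives all the remaining null vectors from Per\v se's.

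The way a regular sequence is used in the first step, to pass from a hypersurface to its thickenings, is taken from the rank-two argument of \cite{LM}. The splitting in the second step is the familiar one behind minimal $W$-algebras \cite{KW} and inverse reduction \cite{Ad,Feh}; we prove the special case that we need.

Our second result concerns the other infinite family, at its lowest level.

\begin{theorem}\label{thm:C}
Let $\g=\spalg_{2n}$ with $n\ge2$. Put $u_r=e^{\varepsilon_r}q^{1/2}$, and define series $c_d$ by
\begin{equation}\label{eq:cd}
 \sum_{d\ge0}c_ds^d=
 \frac{(s^2u_n^2;q)_\infty}{(s^2;q)_\infty(u_n^2;q)_\infty(su_n;q)_\infty(qs/u_n;q)_\infty}.
\end{equation}
Then
\begin{equation}\label{eq:charC}
 \ch W(-\tfrac12\Lambda_0)=\sum_{d_2,\ldots,d_n\ge0}c_{d_n}u_1^{d_2}
 \prod_{r=2}^{n-1}\Biggl(u_r^{d_{r+1}-d_r}\sum_{i=0}^{\min(d_r,d_{r+1})}
 \qbin{d_{r+1}}{i}\frac{q^{d_r-i}}{(q;q)_{d_r-i}}\Biggr).
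\end{equation}
\end{theorem}

For $n=3$, Li and Milas obtain this series as a lower bound, using a functional model and a Wronskian field. They prove the opposite bound by degenerating $L_{-3/2}(\slalg_3)$. We use the same Wronskian, but obtain both bounds at once from a statement about modules over symmetric polynomials, which can be iterated. For $n=4$ the formula reproduces their computer-assisted dimensions. We do not determine the higher levels in type $C$; see Section~\ref{sec:remaining}.

Section~\ref{sec:prelim} collects notation. Sections~\ref{sec:jets}, \ref{sec:local} and \ref{sec:null} carry out the three steps in the proof of Theorem~\ref{thm:B}. Section~\ref{sec:C} proves Theorem~\ref{thm:C}.

\section{Notation, filtrations, and arc algebras}\label{sec:prelim}
\subsection{Principal subspaces and grading}
We write $a(m)=a\otimes t^m$ and $\mathfrak u=\n\otimes t^{-1}\C[t^{-1}]$. When $\g$ and $k$ are fixed, we put $L=L_k(\g)$, $N=N(k\Lambda_0)$, $W=W(k\Lambda_0)$, and
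\[
 K=\ker(N\to W).
\]
A mode $a(-m)$ of root weight $\alpha$ contributes $e^\alpha q^m$ to the character. As usual, $(a;q)_m=\prod_{r=0}^{m-1}(1-aq^r)$, and $\qbin{d}{i}$ is the Gaussian binomial coefficient.

\subsection{Li's filtration and classical freeness}
For a polynomial ring $S$ with variables $x$, let $J_m(S)$ be the polynomial ring in the variables $x^{(r)}$, $0\le r\le m$, and let $\J(S)$ be the union of these rings. For $f\in S$, let $f^{(r)}$ be the coefficient of $t^r$ after the substitution $x\mapsto x(t)=\sum_rx^{(r)}t^r$. The arc algebra of $S/(f_1,\ldots,f_s)$ is the quotient of $\J(S)$ by all the $f_a^{(r)}$. We identify $x$ with $x^{(0)}$.

A vertex algebra $V$ has Li's filtration $F$ \cite{Li} and its $C_2$-algebra $R_V=V/F^1V$. It is \emph{classically free} if the natural surjection $\J(R_V)\to\gr^FV$ is bijective.

Filter $N$ by the number of current modes. The associated graded algebra is
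\[
 J:=\J(S(\n)),
\]
where $x^{(r)}$ is the symbol of $x(-r-1)$. In conformal degree $\Delta$, the space $F^pN$ is spanned by the monomials with at most $\Delta-p$ modes. Thus the two filtrations agree up to reindexing, and $\gr^FW=J/\gr K$.

\begin{lemma}\label{lem:criterion}
Suppose that $\gr K$ is generated by the $f_a^{(r)}$, where $f_1,\ldots,f_s\in S(\n)$ are homogeneous. Then $R_W=S(\n)/(f_1,\ldots,f_s)$ and $W$ is classically free. Any homogeneous elements of $K$ with symbols $f_1,\ldots,f_s$ generate $K$ as a vertex ideal.
\end{lemma}
\begin{proof}
The part of $J/\gr K$ of Li degree zero is $S(\n)/(f_1,\ldots,f_s)$, and $J/\gr K$ is its arc algebra. The vertex ideal generated by the given elements is contained in $K$ and has the same associated graded. The filtration is finite in each conformal degree, so the two ideals are equal.
\end{proof}

\subsection{The rank-one input}
We use the following classical result \cite{FS,CaLM,CLM}. For $r\in\Z_{\ge0}$, the principal subspace of $L_r(\slalg_2)$ is
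\begin{equation}\label{eq:sl2}
 \J\bigl(\C[e]/(e^{r+1})\bigr).
\end{equation}
If $e^{(m)}$ has weight $yq^m$, its Hilbert series is $A_r(y)$.

\section{Pfaffian invariants and their jet algebras}\label{sec:jets}
\subsection{Orthogonal conventions}\label{sec:conv}
Let $\C^{2\ell+1}$ have the basis $v_{-\ell},\ldots,v_\ell$ with $(v_a,v_b)=\delta_{a,-b}$. Identify $\g=\soalg_{2\ell+1}$ with $\Lambda^2\C^{2\ell+1}$ by
\[
 (u\wedge v)(w)=(v,w)u-(u,w)v,
\]
and put $X_{ab}=v_a\wedge v_b$. The invariant form is $(A,B)=\frac12\tr(AB)$. Set
\[
 I_a=\{0,\pm(a+1),\ldots,\pm\ell\}.
\]
The $X_{a\mu}$ with $1\le a\le\ell$ and $\mu\in I_a$ form a basis of $\n$. For $\ell\ge2$ the highest root vector is
\[
 z=X_{12}.
\]
Throughout Sections~\ref{sec:jets}--\ref{sec:null} we take $k=-\ell+\frac32+j$.

For the induction we also allow $\ell=0$, where $\g=0$, and $\ell=1$. With our form, $\soalg_3$ at level $k=j+\frac12$ is $\slalg_2$ at level $2j+1$.

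Expanding \eqref{eq:Q} along the last column gives
\begin{equation}\label{eq:expand}
 P_{i,\mu}=\sum_{a=1}^i\omega_{i,a}X_{a\mu},\qquad
 \omega_{i,a}=(-1)^{a+1}\Pf(X_{bc})_{b,c\in\{1,\ldots,i\}\setminus\{a\}}.
\end{equation}
If $\ell$ is odd, then $Q_\ell=P_{\ell,0}^2$. We therefore put
\[
 F_i=Q_i\quad(i<\ell),\qquad F_\ell=P_{\ell,0}\quad(\ell\text{ odd}).
\]
In the notation of Theorem~\ref{thm:B}, $F_i$ has weight $y_i$ and $Q_i^{j+1}=F_i^{r_i+1}$. Let
\[
 I\subset J
\]
be the ideal generated by the coefficients of the series $Q_i(t)^{j+1}$. Our goal is to prove that $\gr K=I$.

\subsection{Schur complements}
Let $\ell\ge2$. The $X_{\mu\nu}$ with $\mu,\nu\in I_2$ span a subalgebra $\g'\cong\soalg_{2\ell-3}$. In $S(\g)[z^{-1}]$ put
\begin{equation}\label{eq:schur}
 e^\natural=X_{1,-2}+\frac1{2z}\sum_{\mu\in I_2}X_{1\mu}X_{1,-\mu},\qquad
 X^\natural_{\mu\nu}=X_{\mu\nu}-\frac{X_{1\mu}X_{2\nu}-X_{1\nu}X_{2\mu}}{z}.
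\end{equation}
A prime denotes the polynomial defined for $\g'$, whose positive indices are $3,\ldots,\ell$.

\begin{lemma}\label{lem:schur}
We have $Q_1=2ze^\natural$. For odd $i\ge3$,
\[
 P_{i,\mu}=zP'_{i-2,\mu}(X^\natural),\qquad Q_i=z^2Q'_{i-2}(X^\natural).
\]
\end{lemma}
\begin{proof}
The first identity is the definition of $Q_1$. The matrix $X^\natural$ is the Schur complement of the block with indices $1,2$, and this block has Pfaffian $z$. The Pfaffian of a matrix is the product of the Pfaffians of such a block and of its Schur complement.
\end{proof}

\subsection{A regular sequence}
\begin{proposition}\label{prop:regular}
Let $\ell\ge2$ and $m\ge0$. The elements $F_i^{(r)}$, for odd $i\le\ell$ and $0\le r\le m$, together with $z^{(0)}$, form a regular sequence in $J_m(S(\n))$.
\end{proposition}
\begin{proof}
For $1\le a<b\le\ell$ write $z_{ab}=X_{ab}$ and $h_{ab}=X_{a,-b}$, and write $x_a=X_{a0}$. By \eqref{eq:expand},
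\begin{equation}\label{eq:Qlinear}
 Q_i=2\sum_{a\le i<c}h_{ac}\,\omega_{i,a}P_{i,c}+\Bigl(\sum_{a\le i}\omega_{i,a}x_a\Bigr)^2,
\end{equation}
where $\omega_{i,a}$ and $P_{i,c}$ involve only the variables $z_{bb'}$. Put $i^*=(i+1)/2$. We pass to initial forms, meaning terms of highest weight, in two steps.

\medskip\noindent\emph{The first weight.}
Give weight $1$ to $x_1$, weight $2$ to $h_{12}$, and weight $4+\ell-i$ to $h_{i^*,i+1}$ for each odd $i$ with $3\le i<\ell$. If $\ell$ is odd, also give weight $2$ to $x_{\ell^*}$. All other variables have weight zero.

Since $i^*\ge2$ for $i\ge3$, the initial form of $Q_1$ is $2z_{12}h_{12}+x_1^2$. Let $3\le i<\ell$. The square in \eqref{eq:Qlinear} has weight at most $4$. A variable $h_{ac}$ with $a\le i<c$ has nonzero weight only if it is $h_{i'^*,i'+1}$ with $i'\ge i$, and the largest weight occurs for $i'=i$. Hence the initial form of $Q_i$ is
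\[
 2h_{i^*,i+1}\,\omega_{i,i^*}P_{i,i+1}.
\]
For odd $\ell$, the initial form of $F_\ell$ is $x_{\ell^*}\omega_{\ell,\ell^*}$.

\medskip\noindent\emph{The second weight.}
Give weight $(b-a)^2$ to $z_{ab}$, weight $-1$ to $h_{12}$, and weight zero to the other variables. For $a<b<c<d$ we have $ad+bc<ac+bd<ab+cd$. It follows that the initial term of any Pfaffian in the $z_{ab}$ is given by the nested matching of its indices. We obtain
\begin{align*}
 \init F_1&=2z_{12}h_{12}+x_1^2,\\
 \init F_i&=\pm2h_{i^*,i+1}\prod_{a+b=i+1}z_{ab}\prod_{a+b=i+2}z_{ab}\qquad(3\le i<\ell),\\
 \init F_\ell&=\pm x_{\ell^*}\prod_{a+b=\ell+1}z_{ab}\qquad(\ell\text{ odd}).
\end{align*}
The monomials are squarefree, and no variable occurs in two of these polynomials. In particular, $z=z_{12}$ occurs only in the first.

\medskip\noindent\emph{Counting codimensions.}
Give each jet variable the weights of its underlying variable. Then $\init(F_i^{(r)})=(\init F_i)^{(r)}$.

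The $m$-jet equations of a squarefree monomial say that the orders of its factors add up to at least $m+1$. They define a union of coordinate subspaces of codimension $m+1$.

Next consider
\[
 2z(t)h_{12}(t)+x_1(t)^2\equiv0\pmod{t^{m+1}},\qquad z^{(0)}=0.
\]
Suppose that $z(t)$ has order $s$, where $1\le s\le m+1$, and $s=m+1$ means that $z(t)\equiv0$. Then $x_1(t)$ has order at least $\lceil s/2\rceil$, and $h_{12}(t)$ is determined modulo $t^{m+1-s}$. This stratum has codimension at least
\[
 s+\lceil s/2\rceil+(m+1-s)\ge m+2.
\]

Thus the initial forms of our sequence cut out a set whose codimension equals the length of the sequence. A homogeneous ideal and its initial ideal have the same codimension, so the same holds for the original sequence. A homogeneous sequence with this property in a polynomial ring is regular.
\end{proof}

\subsection{The thickened equations}
\begin{corollary}\label{cor:thick}
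For $\ell\ge2$, the element $z=z^{(0)}$ is not a zero divisor in $J/I$. The Hilbert series of $J/I$ is the right-hand side of \eqref{eq:charB}.
\end{corollary}
\begin{proof}
Put $J_m=J_m(S(\n))$, and let $B_m\subset J_m$ be generated by the $F_i^{(r)}$ with $r\le m$. A homogeneous regular sequence of positive degrees may be permuted, and a positively graded algebra is free over the polynomial subalgebra generated by such a sequence. Hence $J_m$ and $J_m/(z)$ are both free over $B_m$. The sequence of $B_m$-modules
\[
 0\longrightarrow J_m\xrightarrow{\ z\ }J_m\longrightarrow J_m/(z)\longrightarrow0
\]
therefore splits.

Let $\mathfrak b_m\subset B_m$ be generated by the coefficients of $t^0,\ldots,t^m$ in the series $F_i(t)^{r_i+1}$. Tensoring with $B_m/\mathfrak b_m$ shows that $z$ is not a zero divisor in $J_m/\mathfrak b_mJ_m$. The direct limit of these rings is $J/I$, which proves the first assertion.

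By freeness,
\[
 \ch(J_m/\mathfrak b_mJ_m)=\ch J_m\cdot\prod_i(y_i;q)_{m+1}\cdot\ch(B_m/\mathfrak b_m).
\]
As $m\to\infty$, the algebra $B_m/\mathfrak b_m$ tends to the tensor product of the algebras \eqref{eq:sl2} with $r=r_i$ and $y=y_i$. Each graded component stabilizes, and the formula follows.
\end{proof}

\section{Localization at the highest root}\label{sec:local}
We prove the inclusion $\gr K\subset I$. Until Proposition~\ref{prop:upper} we assume $\ell\ge2$.

\subsection{Splitting off a \texorpdfstring{$\beta\gamma$}{beta-gamma}-system}
The elements
\[
 e=X_{1,-2},\qquad f=X_{2,-1},\qquad h=X_{1,-1}-X_{2,-2}
\]
span a copy of $\slalg_2$ commuting with $\g'$. Let $\p$ be the subalgebra spanned by $\slalg_2\oplus\g'$, by $z$, and by the $X_{1\mu},X_{2\mu}$ with $\mu\in I_2$. It contains $\n$, and
\[
 [X_{1\mu},X_{2\nu}]=-\delta_{\mu,-\nu}\,z.
\]

The vector $z$ is central in $\p$ and orthogonal to $\p$. Its field is therefore central in $V^k(\p)\subset V^k(\g)$. Inverting $z(-1)$ gives a vertex algebra
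\[
 \mathcal P=V^k(\p)[z^{-1}],
\]
with the central subalgebra $\mathcal Z=\C[z^{\pm1},\partial z,\partial^2z,\ldots]$. We extend the filtration by the number of currents to $\mathcal P$ by giving $z^{-1}$ degree $-1$. Then $\gr\mathcal P=\J(S(\p))[z^{-1}]$.

The fields
\[
 \beta_\mu=X_{1\mu},\qquad\gamma_\mu=-z^{-1}X_{2,-\mu}\qquad(\mu\in I_2)
\]
satisfy $\beta_\mu(w)\gamma_\nu(w')\sim\delta_{\mu\nu}/(w-w')$, and their other operator products are regular. Let $\mathcal S$ be the corresponding $\beta\gamma$-system, of rank $2\ell-3$. Put
\[
 V^\natural=V^j(\slalg_2)\otimes V^{k+2}(\g'),
\]
and let $N^\natural\subset V^\natural$ be the tensor product of the two universal principal subspaces. Note that
\[
 k+2=-(\ell-2)+\tfrac32+j,
\]
so the second factor belongs to our family, with the same $j$.

\begin{lemma}\label{lem:split}
There is an isomorphism of vertex algebras
\[
 V^\natural\otimes\mathcal S\otimes\mathcal Z\cong\mathcal P
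\]
which identifies $N^\natural\otimes\mathcal S\otimes\mathcal Z$ with $N[z^{-1}]$. It is an isomorphism of filtered spaces when the currents of $V^\natural$ and the $\beta_\mu$ have degree one and the $\gamma_\mu$ have degree zero. The currents $e$ and $X_{\mu\nu}$ of $V^\natural$ have the symbols \eqref{eq:schur}.
\end{lemma}
\begin{proof}
Put $\kappa=-(2\ell-3)/2$. Define elements of $\mathcal S\otimes\mathcal Z$ by
\begin{gather*}
 \sigma(e)=-\frac1{2z}\sum_\mu\beta_\mu\beta_{-\mu},\qquad
 \sigma(f)=\frac z2\sum_\mu\gamma_\mu\gamma_{-\mu},\qquad
 \sigma(h)=-\sum_\mu\normal{\beta_\mu\gamma_\mu}-\kappa\frac{\partial z}{z},\\
 \sigma(X_{\mu\nu})=\normal{\beta_\nu\gamma_{-\mu}}-\normal{\beta_\mu\gamma_{-\nu}}.
\end{gather*}
A single contraction shows that, for $a\in\slalg_2\oplus\g'$, the fields $a$ and $\sigma(a)$ have the same singular operator products with each $\beta_\mu$ and $\gamma_\mu$. Hence $a^\natural=a-\sigma(a)$ commutes with $\mathcal S\otimes\mathcal Z$.

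By Wick's theorem, the $\sigma(a)$ are currents for $\slalg_2\oplus\g'$, of level $\kappa$ on $\slalg_2$ and level $-2$ on $\g'$. The only operator product affected by the factors $z^{\pm1}$ is
\[
 \sigma(e)(w)\,\sigma(f)(w')\sim\frac{z(w')}{z(w)}
 \left(\frac{\kappa}{(w-w')^2}-\frac{\sum_\mu\normal{\beta_\mu\gamma_\mu}(w')}{w-w'}\right)
 \sim\frac\kappa{(w-w')^2}+\frac{\sigma(h)(w')}{w-w'}.
\]
Since $a=a^\natural+\sigma(a)$ is a sum of commuting families, the $a^\natural$ are currents of levels $k-\kappa=j$ and $k+2$.

We obtain a filtered homomorphism $V^\natural\otimes\mathcal S\otimes\mathcal Z\to\mathcal P$. It is onto, because its image contains the generators. For the same reason it maps $N^\natural\otimes\mathcal S\otimes\mathcal Z$ onto $N[z^{-1}]$. The associated graded map is the map of arc algebras induced by the change of variables
\[
 (a,X_{1\mu},X_{2\mu},z)\longmapsto(a^\natural,\beta_\mu,\gamma_\mu,z)
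\]
on the open set $z\ne0$ of $\p^*$. This change of variables is invertible. Hence the homomorphism preserves the filtration degree of every nonzero element, and in particular it is injective. The symbols are read off from the formulas for $\sigma$.
\end{proof}

\subsection{The highest root current}
\begin{lemma}\label{lem:zfree}
No nonzero polynomial in $z(-1),z(-2),\ldots$ annihilates $\vac\in L$.
\end{lemma}
\begin{proof}
Suppose that $\varphi\vac=0$ with $\varphi\ne0$, and let $M$ be the largest index for which $z(-M)$ occurs in $\varphi$. If $M\ge2$, applying $X_{1,-1}(M-1)$ gives
\[
 z(-1)\frac{\partial\varphi}{\partial z(-M)}\vac=0.
\]
Repeating this step, we reach a nonzero polynomial in $z(-1)$ alone. By homogeneity, $z(-1)^m\vac=0$ for some $m$. For a suitably normalized lowest root vector $f_\theta$,
\[
 f_\theta(1)z(-1)^m\vac=m(k-m+1)z(-1)^{m-1}\vac.
\]
Since $k\notin\Z$, this leads to $\vac=0$, a contradiction.
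\end{proof}

\subsection{An upper bound for the relations}
\begin{proposition}\label{prop:upper}
For all $\ell\ge0$ and $j\ge0$, we have $\gr K\subset I$.
\end{proposition}
\begin{proof}
There is nothing to prove for $\ell=0$. For $\ell=1$ we have $Q_1^{j+1}=X_{10}^{2j+2}$, and the assertion is \eqref{eq:sl2} with $r=2j+1$. Let $\ell\ge2$ and argue by induction.

Let $\mathcal J\subset\mathcal P$ be the localization of the kernel of $V^k(\p)\to L$. It is a vertex ideal containing $K$. Let $M$ be the kernel of
\[
 V^\natural\longrightarrow L^\natural:=L_j(\slalg_2)\otimes L_{k+2}(\g').
\]
We claim that
\begin{equation}\label{eq:inclusion}
 \mathcal J\subset M\otimes\mathcal S\otimes\mathcal Z.
\end{equation}

The spaces $\mathcal S$ and $L^\natural$ are irreducible modules for the modes of their generators, with only scalar endomorphisms. It follows that $\mathcal J=\mathcal S\otimes\mathcal J_1$ for a subspace $\mathcal J_1\subset V^\natural\otimes\mathcal Z$. Likewise, the image of $\mathcal J_1$ in $L^\natural\otimes\mathcal Z$ is $L^\natural\otimes\mathcal J_2$ for a subspace $\mathcal J_2\subset\mathcal Z$.

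Suppose that $0\ne\varphi\in\mathcal J_2$. Then $\mathcal J_1$ contains an element of $\vac\otimes\varphi+M\otimes\mathcal Z$. The levels of $V^\natural$ are noncritical, so $\mathcal J_1$ is graded by the Sugawara operator $L_0$ of $V^\natural$. As $M$ has no component of degree zero, $\vac\otimes\varphi\in\mathcal J_1$. After clearing denominators this contradicts Lemma~\ref{lem:zfree}. Thus $\mathcal J_2=0$, which proves \eqref{eq:inclusion}.

Intersecting \eqref{eq:inclusion} with $N[z^{-1}]$ gives
\[
 K\subset(M\cap N^\natural)\otimes\mathcal S\otimes\mathcal Z.
\]
The quotient $N^\natural/(M\cap N^\natural)$ is the tensor product of the principal subspaces of $L_j(\slalg_2)$ and $L_{k+2}(\g')$. Now take symbols, and apply \eqref{eq:sl2}, the induction hypothesis, and Lemma~\ref{lem:split}. We find that $\gr K$ lies in the ideal of $J[z^{-1}]$ generated by the coefficients of
\[
 e^\natural(t)^{j+1},\qquad Q'_{i-2}\bigl(X^\natural(t)\bigr)^{j+1}\quad(3\le i\le\ell,\ i\text{ odd}).
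\]
The series $z(t)$ is invertible over $J[z^{-1}]$, so by Lemma~\ref{lem:schur} this ideal is $I[z^{-1}]$. Finally, $J\cap I[z^{-1}]=I$ by Corollary~\ref{cor:thick}.
\end{proof}

\section{Classical freeness in type \texorpdfstring{$B$}{B}}\label{sec:null}
It remains to produce the null vectors. Let $\ell\ge2$. A hat denotes the substitution $X_{ab}\mapsto X_{ab}(-1)$.

This substitution needs no choice of ordering in \eqref{eq:Q}. The modes occurring in a single $\widehat P_{i,\mu}$ commute, and by \eqref{eq:expand} and skew-symmetry,
\[
 [\widehat P_{i,\mu},\widehat P_{i,\nu}]
 =-\delta_{\mu,-\nu}\sum_{a,b\le i}\widehat\omega_{i,a}\,\widehat\omega_{i,b}\,X_{ab}(-2)=0.
\]

\subsection{Absence of Pfaffian torsion}
Fix an odd $i$ with $3\le i\le\ell$, and put
\[
 \Omega=\widehat\omega_{i,i}=\Pf\bigl(X_{cd}(-1)\bigr)_{1\le c,d<i}.
\]

\begin{lemma}\label{lem:torsion}
The operator $\Omega$ is injective on $L$.
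\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the abelian Lie algebra spanned by the $X_{cd}(-1)$ with $1\le c,d<i$. The grading of $\g$ by the coweight $\varepsilon_1+\cdots+\varepsilon_{i-1}$ has degrees $-2,\ldots,2$, and $\mathfrak a$ has degree $2$. Hence $(\ad\mathfrak a)^3\widehat\g=0$. For $x\in\widehat\g$ and $\varphi\in U(\mathfrak a)$ we therefore have, in multi-index notation,
\[
 \varphi\,x=\sum_{|\alpha|\le2}\frac1{\alpha!}\bigl(\ad^\alpha x\bigr)\,\partial^\alpha\varphi.
\]
In particular, $\Omega^{m+2}x\in U(\widehat\g)\Omega^m$. So the vectors killed by a power of $\Omega$ form a submodule of the irreducible module $L$.

If this submodule were nonzero, we would have $\Omega^m\vac=0$ for some $m$. Then $\omega_{i,i}^m\in I$ by Proposition~\ref{prop:upper}. But all elements of $I$ vanish on the constant arcs with $X_{a,-b}=X_{a0}=0$, by \eqref{eq:Qlinear}, and $\omega_{i,i}$ does not.
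\end{proof}

\subsection{The null vectors}
\begin{proposition}\label{prop:null}
For every odd $i\le\ell$, we have $\widehat Q_i^{\,j+1}\vac=0$ in $L$.
\end{proposition}
\begin{proof}
Up to a scalar, $Q_1$ is the unique quadratic polynomial in the $X_{1\mu}$, $\mu\in I_1$, which is invariant under $\soalg_{2\ell-1}$. By \cite[Lemma~3.2 and Theorem~3.3]{P}, the vector $\widehat Q_1^{\,j+1}\vac$ is singular at level $-\ell+\frac32+j$, so it vanishes in $L$.

Let $i\ge3$, and put
\[
 u=\widehat Q_i^{\,j+1}\vac\in L,\qquad
 \xi_c=X_{ci}(-1)\quad(1\le c<i),\qquad L'=\sum_c\xi_cL.
\]
We show that $u$ lies in $L'$ and is killed by operators conjugate to the $\xi_c$.

\medskip\noindent\emph{The vector $u$ lies in $L'$.}
The maximal ideal of $V^k(\g)$ is stable under the adjoint group. Interchanging the indices $\pm1$ and $\pm i$ in the relation for $Q_1$ gives
\[
 \Bigl(T-2\sum_{1\le c<i}\xi_cX_{i,-c}(-1)\Bigr)^{j+1}\vac=0,\qquad
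 T=\sum_{\mu\in I_i}X_{i\mu}(-1)X_{i,-\mu}(-1).
\]
All modes in this formula commute. Hence $T^{j+1}\vac\in L'$.

For $a<i$, every term of $\widehat\omega_{i,a}$ contains one of the $\xi_c$. Both $\Omega$ and the $\xi_c$ commute with every mode occurring in $\widehat Q_i$. Thus \eqref{eq:expand} gives
\[
 u\equiv\Omega^{2j+2}T^{j+1}\vac\equiv0\pmod{L'}.
\]

\medskip\noindent\emph{A Weyl algebra.}
For $1\le d<i$ put $D_d=X_{d,-i}(0)$. These operators commute with each other and act locally nilpotently on $L$. The element $X_{d,-i}$ acts on the span of $v_1,\ldots,v_i$ with trace zero and kills $v_\mu$ for $\mu\in I_i$. So $D_d$ commutes with each $\widehat P_{i,\mu}$, and $D_du=0$. Moreover,
\[
 [D_d,\xi_c]=X_{cd}(-1),
\]
and the modes $X_{cd}(-1)$ with $1\le c,d<i$ commute with all the $D$'s and $\xi$'s.

Regard $L$ as a module over the polynomial ring in these modes, and localize it at $\Omega$. The skew matrix $(X_{cd}(-1))$ becomes invertible; let $(Y_{dc})$ be its inverse. The operators
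\[
 \partial_c=\sum_dY_{dc}D_d
\]
on $L[\Omega^{-1}]$ commute, are locally nilpotent, kill $u$, and satisfy $[\partial_c,\xi_{c'}]=\delta_{cc'}$. The operator
\[
 \Pi=\prod_c\sum_{r\ge0}\frac{(-\xi_c)^r\partial_c^{\,r}}{r!}
\]
is therefore well defined, fixes $u$, and satisfies $\Pi\xi_c=0$. Since $u\in L'$, we get $u=\Pi u=0$ in $L[\Omega^{-1}]$. By Lemma~\ref{lem:torsion}, $u=0$ in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The symbol of $\widehat Q_i^{\,j+1}\vac$ is $Q_i^{j+1}$, and $\gr K$ is a differential ideal. So Proposition~\ref{prop:null} gives $I\subset\gr K$, and Proposition~\ref{prop:upper} gives equality. Assertions (1) and (2) follow from Lemma~\ref{lem:criterion}; the $Q_i^{j+1}$ form a regular sequence by Proposition~\ref{prop:regular} with $m=0$. Assertion (3) is Corollary~\ref{cor:thick}.
\end{proof}

\subsection{The associated variety and examples}
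Identify $\g$ with $\g^*$, and let $\pi:\g^*\to\n^*$ be the restriction map. Let $\mathbb O_2$ be the dense orbit in $\{x\in\g:x^2=0\}$. The associated variety $X_W$ contains $\overline{\pi(\mathbb O_2)}$, which has dimension $\ell^2-\lceil\ell/2\rceil$ \cite[Section~4]{LM}. We can now write down equations for both.

\begin{corollary}
The ideal $(F_1,F_3,\ldots)\subset S(\n)$ is prime, and it is the ideal of $X_W=\overline{\pi(\mathbb O_2)}$. In particular, the projected orbit is a complete intersection, and \cite[Conjecture~4.1]{LM} holds at these levels.
\end{corollary}
\begin{proof}
Let $Y_\ell$ be the scheme defined by the $F_i$. Both $Y_0$ and $Y_1$ are reduced points. For $\ell\ge2$, Proposition~\ref{prop:regular} shows that $Y_\ell$ has codimension $\lceil\ell/2\rceil$ and that $z$ is not a zero divisor on it. By Lemma~\ref{lem:schur}, the open set $z\ne0$ is isomorphic to $\C^\times\times\C^{4\ell-6}\times Y_{\ell-2}$. Hence $Y_\ell$ is integral, by induction. It equals $X_W$ by Theorem~\ref{thm:B}, and it equals $\overline{\pi(\mathbb O_2)}$ by dimension.
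\end{proof}

\begin{example}
Set $e^{\varepsilon_a}=1$. For $\ell=2m$ and $j=0$, formula \eqref{eq:charB} becomes the product
\[
 \ch W=\frac1{(q;q)_\infty^{\ell^2-m}\,(q;q)_1(q;q)_3\cdots(q;q)_{\ell-1}}.
\]
For $\ell=3$ we have $y_1=y_3=q^2$. The Andrews--Gordon identity \cite[Theorem~7.8]{An} evaluates $A_r(q^2)$, and at every level $-\frac32+j$ we obtain
\[
 \ch W=\frac1{(1-q)^2(q;q)_\infty^7}
 \prod_{\substack{m\ge1\\m\not\equiv0,\pm1\ (2j+3)}}\frac1{1-q^m}
 \prod_{\substack{m\ge1\\m\not\equiv0,\pm1\ (4j+5)}}\frac1{1-q^m}.
\]
\end{example}

\section{The symplectic principal subspaces at level \texorpdfstring{$-\frac12$}{-1/2}}\label{sec:C}
\subsection{Symplectic-boson conventions}
Let $\beta_a,\gamma_a$, $1\le a\le n$, be even fields with
\[
 \beta_a(w)\gamma_{a'}(w')\sim\frac{\delta_{aa'}}{w-w'}.
\]
Their quadratic products generate $L_{-1/2}(\spalg_{2n})$ \cite{FF}. The principal subspace $W$ is generated by the $\beta_a\beta_{a'}$ and by the $\beta_a\gamma_{a'}$ with $a<a'$. The creation variables $\beta_a^{(m)}$ and $\gamma_a^{(m)}$, $m\ge0$, have weights $u_aq^m$ and $u_a^{-1}q^{m+1}$.

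For $2\le r\le n$, let $\B_r$ be the $\beta\gamma$-system with indices $r,\ldots,n$. Adjoin a central field $b(w)=\sum_{m\ge0}b^{(m)}w^m$, where $b^{(m)}$ has weight $sq^m$. Let $\A_r$ be the vertex algebra generated by
\begin{equation}\label{eq:gens}
 \beta_a\beta_{a'},\quad\beta_a\gamma_{a'}\ (a<a');\qquad
 b\beta_a,\quad b\gamma_a;\qquad b^2,
\end{equation}
with $r\le a,a'\le n$. Write its character as
\[
 f_r(s)=\sum_{d\ge0}f_{r,d}\,s^d.
\]
Taking $b=\beta_1$ identifies $\A_2$ with $W$, so $\ch W=f_2(u_1)$.

The algebra $\A_n$ is the principal subspace of $L_{-1/2}(\spalg_4)$. By Theorem~\ref{thm:B} with $\ell=2$ and $j=0$, or by \cite[Section~5]{LM}, $f_n(s)$ is the series \eqref{eq:cd}.

We also need a version with two central fields $b_1,b_2$, of weights $s_1,s_2$. Let $\widetilde\A_r$ be generated by the first group of fields in \eqref{eq:gens}, together with all $b_e\beta_a$, $b_e\gamma_a$ and $b_eb_{e'}$. As observed in \cite[Section~7]{LM} for $n=3$, it contains a Wronskian:
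\begin{equation}\label{eq:wronskian}
 (b_1\beta_n)_{(-1)}(b_2\gamma_n)-(b_2\beta_n)_{(-1)}(b_1\gamma_n)
 =(\partial b_1)b_2-b_1\partial b_2.
\end{equation}

\subsection{Adding a second color}
\begin{proposition}\label{prop:color}
For $2\le r\le n$,
\[
 \ch\widetilde\A_r=\sum_{d\ge0}f_{r,d}\sum_{i=0}^d\qbin{d}{i}s_1^is_2^{d-i}.
\]
\end{proposition}
\begin{proof}
Fix the total degree $d$ in the variables $b^{(m)}$, or in the variables $b_1^{(m)},b_2^{(m)}$. In the functional model of \cite{FS}, the graded duals of these two spaces of polynomials are
\[
 \Lambda=\C[t_1,\ldots,t_d]^{S_d},\qquad
 \Gamma=\bigoplus_{i=0}^d\C[t_1,\ldots,t_d]^{S_i\times S_{d-i}}.
\]
A polynomial in the $i$th summand pairs with $b_1(w_1)\cdots b_1(w_i)b_2(w_{i+1})\cdots b_2(w_d)$ by evaluation at $t=w$, and similarly for $\Lambda$. The $i$th summand is a free $\Lambda$-module of graded rank $\qbin{d}{i}$. Thus $\Gamma$ is free of rank $2^d$; fix a homogeneous basis $g_1,\ldots,g_{2^d}$.

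Let $\B_r^*$ be the graded dual of $\B_r$. Let
\[
 \Ann\subset\Lambda\otimes\B_r^*,\qquad\widetilde\Ann\subset\Gamma\otimes\B_r^*
\]
be the annihilators of the degree $d$ parts of $\A_r$ and $\widetilde\A_r$. It suffices to prove that $\Ann$ is a $\Lambda$-submodule and that
\begin{equation}\label{eq:ann}
 \widetilde\Ann=\bigoplus_\lambda g_\lambda\Ann.
\end{equation}

The degree $d$ part of $\A_r$ is spanned by the coefficients of products
\[
 \Xi=\phi_1(w_1)\cdots\phi_p(w_p)\vac
\]
of the generators \eqref{eq:gens}, containing $d$ factors $b$ in all. For $f\in\Lambda\otimes\B_r^*$, the pairing $\langle f,\Xi\rangle$ lies in the field $\C((w_1))\cdots((w_p))$. Multiplying $f$ by an element of $\Lambda$ multiplies this pairing by a polynomial in the $w$'s. Hence $\Ann$ is a $\Lambda$-submodule.

A \emph{coloring} $\widetilde\Xi$ of $\Xi$ is obtained as follows. In each factor $b\beta_a$ or $b\gamma_a$, replace $b$ by $b_1$ or $b_2$. Replace each factor $b^2$ by one of
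\[
 b_1^2,\qquad b_1b_2,\qquad b_2^2,\qquad(\partial b_1)b_2-b_1\partial b_2.
\]
There are $2^d$ colorings of $\Xi$. By \eqref{eq:wronskian}, their coefficients lie in $\widetilde\A_r$, and as $\Xi$ varies they span its degree $d$ part.

Pairing with the $b$-factors of $\widetilde\Xi$ defines a linear map $\tau_{\widetilde\Xi}:\Gamma\to\C[w_1,\ldots,w_p]$. A Wronskian factor applies $\partial_t-\partial_{t'}$ to two of the variables and then sets them equal, and this operation kills symmetric polynomials. The Leibniz rule therefore gives
\begin{equation}\label{eq:pairing}
 \langle gf,\widetilde\Xi\rangle=\tau_{\widetilde\Xi}(g)\,\langle f,\Xi\rangle
 \qquad(g\in\Gamma,\ f\in\Lambda\otimes\B_r^*).
\end{equation}
This proves the inclusion $\supset$ in \eqref{eq:ann}.

For the converse, we claim that the square matrix $\bigl(\tau_{\widetilde\Xi}(g_\lambda)\bigr)$ has nonzero determinant. Specialize the $w_a$ to distinct complex numbers. The linear forms $b_e(w_a)$ and $\partial b_e(w_a)$ on pairs of polynomials are independent, by Hermite interpolation. The $b$-factors of the $2^d$ colorings are linearly independent polynomials in these forms. So the specialized maps $\tau_{\widetilde\Xi}$ are linearly independent functionals on $\Gamma$. They all transform under $\Lambda$ by the same evaluation character, so they are determined by their values on the $g_\lambda$. This proves the claim.

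Now let $\sum_\lambda g_\lambda f_\lambda\in\widetilde\Ann$, with $f_\lambda\in\Lambda\otimes\B_r^*$. By \eqref{eq:pairing},
\[
 \sum_\lambda\tau_{\widetilde\Xi}(g_\lambda)\langle f_\lambda,\Xi\rangle=0
\]
for every coloring of every $\Xi$. The claim gives $\langle f_\lambda,\Xi\rangle=0$ for all $\lambda$ and $\Xi$. Hence every $f_\lambda$ lies in $\Ann$.
\end{proof}

\subsection{The character formula}
For $r<n$, set $b_1=b$ and $b_2=\beta_r$. This identifies $\widetilde\A_{r+1}$ with the subalgebra of $\A_r$ generated by all the fields \eqref{eq:gens} except $D=b\gamma_r$. The next lemma is the analogue of the free factor in \cite[Section~7.3]{LM}.

\begin{lemma}\label{lem:free}
The multiplication map
\[
 \C[D(-1),D(-2),\ldots]\otimes\widetilde\A_{r+1}\longrightarrow\A_r
\]
is bijective.
\end{lemma}
\begin{proof}
The generators of $\widetilde\A_{r+1}$ span an ideal of codimension one in the Lie algebra spanned by \eqref{eq:gens}. Surjectivity follows from the PBW theorem.

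Grade the Fock space by the degree in the variables $\gamma_r^{(m)}$. Then $\widetilde\A_{r+1}$ has degree zero. The operator $D(-m)$ is the sum of an operator of degree zero and multiplication by
\[
 \delta_m=\sum_{a=0}^{m-1}b^{(a)}\gamma_r^{(m-1-a)}.
\]
The $\delta_m$ are triangular linear forms in the $\gamma_r^{(a)}$, with $b^{(0)}$ on the diagonal. They are therefore algebraically independent over the field of all the other variables. The component of top degree in a nontrivial relation would contradict this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The mode $D(-m)$ has weight $su_r^{-1}q^m$. Proposition~\ref{prop:color} and Lemma~\ref{lem:free} give
\[
 f_r(s)=\frac1{(qs/u_r;q)_\infty}\sum_{d\ge0}f_{r+1,d}\sum_{i=0}^d\qbin{d}{i}s^iu_r^{d-i}
 \qquad(2\le r<n).
\]
Expand the first factor by Euler's identity $1/(x;q)_\infty=\sum_mx^m/(q;q)_m$. This yields
\[
 f_{r,d'}=\sum_{d\ge0}f_{r+1,d}\,u_r^{d-d'}\sum_{i=0}^{\min(d,d')}\qbin{d}{i}\frac{q^{d'-i}}{(q;q)_{d'-i}}.
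\]
Iterating from $f_{n,d}=c_d$ and substituting in $\ch W=f_2(u_1)$ proves \eqref{eq:charC}.
\end{proof}

\begin{example}
Set $u_r=q^{1/2}$. For $n=3$, the sum \eqref{eq:charC} is the one evaluated in \cite[Section~7.3]{LM} as $(-q;q)_\infty^8/(q;q)_\infty$. We thus recover that character formula without using $L_{-3/2}(\slalg_3)$. For $n=4$, the expansion begins
\[
 \ch W=\frac{1+9q+21q^2+43q^3+73q^4+\cdots}{(q;q)_\infty^7}
 =1+16q+119q^2+645q^3+2859q^4+\cdots.
\]
These coefficients agree with the dimensions found by computer in \cite[Lemma~8.1]{LM}.
\end{example}

\section{The remaining exceptional levels}\label{sec:remaining}
Together with the classification in \cite{LM}, Theorem~\ref{thm:B} gives the presentation and character of the principal subspace at every nonintegral admissible level of type $B$, and shows that all of these subspaces are classically free.

We have not treated the exceptional types $G_2$ and $F_4$, nor type $C_n$ with $n\ge3$ at the levels $-\frac12+j$ with $j\ge1$. In the latter case neither of our methods applies directly. The argument for type $B$ needs the projected orbit to be a complete intersection, which already fails for $C_3$. Proposition~\ref{prop:color} relies on the realization by symplectic bosons alone, which is special to $j=0$.

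\end{document}
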